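\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ga}{\gamma}
\newcommand{\hg}{\hat\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
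\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}\par\nopagebreak}

\begin{document}

\title[Weak KAM solutions]{Weak KAM solutions without periodicity
or completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct all the weak KAM solutions of a time dependent Lagrangian on a
closed manifold, without assuming periodicity, smoothness or completeness.
For periodic Lagrangians, for almost periodic ones without Lavrentiev gap,
and for stationary ergodic ones, we show that there are solutions of the same
type up to a function of time, and we construct all of these too.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $M$ is a closed connected Riemannian manifold and
$L:TM\times\R\to\R$ is a continuous function. Our hypotheses on $L$ are the
following.

\begin{enumerate}
\item[(L1)] {\it Convex}. The function $v\mapsto L(x,v,t)$ is convex, not
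necessarily strictly.
\item[(L2)] {\it Superlinear}. $L(x,v,t)/|v|\to\infty$ as $|v|\to\infty$,
uniformly for $x\in M$ and $t$ in a compact set.
\item[(L3)] {\it Tight}. There are times $t_n\to-\infty$ such that, for $t$
restricted to $\bigcup_n[t_n,t_n+1]$, the limit in (L2) is uniform and $L$ is
bounded on each set $\{|v|\le R\}$.
\end{enumerate}

Condition (L3) follows from the other two when $L$ is periodic in time, and
also for the recurrent and stationary Lagrangians considered below.

Contreras, Iturriaga and S\'anchez-Morgado \cite[Theorem~7]{CIS} proved that
the periodic weak KAM solutions are in bijection with the dominated functions
on the set of static classes. They use the hypotheses of Mather \cite{M}: $L$
is smooth, superlinear and periodic, its Hessian in $v$ is positive definite,
and its Euler-Lagrange flow is complete. Under the same hypotheses Charfi
\cite{Ch}, building on \cite{BR}, obtained such a bijection for all the
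solutions defined on $M\times\R$, periodic or not. We prove these results
without periodicity, smoothness or completeness. Completeness gives the bound
on the speed of minimizers on which the earlier proofs rest. Without it there
may be no continuous periodic solution, even for an analytic Lagrangian
(proposition~\ref{examples}).

Put $Z=M\times\R$. For $z=(x,t)$ write $t(z)=t$ and $z+s=(x,t+s)$, and let
$z<w$ mean $t(z)<t(w)$. Curves are absolutely continuous, and
$\hg(t)=(\ga(t),t)$. The {\it action} and the {\it action potential} are
\[
A(\ga)=\int L(\ga,\dot\ga,t)\,dt,\qquad
\Phi(z,w)=\min\{A(\ga):\hg\text{ joins $z$ to $w$}\}\quad(z<w).
\]

\begin{definition}
As in Fathi \cite{Fa}, a function $u:Z\to\R$ is {\it dominated} if
$u(w)-u(z)\le\Phi(z,w)$ whenever $z<w$, and a curve $\ga$ is {\it calibrated}
by $u$ if $u(\hg(t))-u(\hg(s))=A(\ga|_{[s,t]})$ for all $s<t$ in its domain.
A {\it backward weak KAM solution}, or just a {\it solution}, is a dominated
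function such that every $z\in Z$ is the endpoint of a calibrated curve
defined on $(-\infty,t(z)]$. The set of solutions is $\cS^-=\cS^-(L)$.

A {\it ray} is a curve $\ga:(-\infty,t_\ga]\to M$ which minimizes the action
on every compact interval. For a ray $\ga$ and a dominated function $u$ let
\begin{align*}
b_\ga(z)&=\lim_{s\to-\infty}\big[\Phi(\hg(s),z)-A(\ga|_{[s,t_\ga]})\big],\\
u[\ga]&=\lim_{s\to-\infty}\big[u(\hg(s))+A(\ga|_{[s,t_\ga]})\big].
\end{align*}
Both limits are monotone. The {\it barrier} between two rays is
$h(\ga,\eta)=b_\ga[\eta]$, and the rays are in the same {\it static class} if
$h(\ga,\eta)+h(\eta,\ga)=0$. A real function $f$ on a set of rays is
{\it dominated} if $f(\eta)-f(\ga)\le h(\ga,\eta)$. We use the word in the
same way for the other barriers below.
\end{definition}

A function $u$ is a {\it forward} solution if $-u(x,-t)$ is a backward
solution for $L(x,-v,-t)$. Thus each of our statements has a forward version.

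\begin{theorem}\label{main}
Assume {\rm (L1)--(L3)}.
\begin{enumerate}
\item $\cS^-$ is not empty, the difference of two solutions is bounded on
$Z$, and $\cS^-/\R$ is compact for the distance $\|u-v\|=\osc_Z(u-v)$.
\item The barrier is finite and the static classes form a partition of the
set of rays. If $\bA$ contains one ray of each class, the map
$\{f:\bA\to\R\mid f\text{ dominated}\}\longrightarrow\cS^-$,
\[
f\longmapsto u_f=\min_{\ga\in\bA}\big[f(\ga)+b_\ga\big],
\]
is a bijection. Its inverse is given by $f(\ga)=u[\ga]$.
\end{enumerate}
\end{theorem}

The representation of solutions by Busemann functions such as $b_\ga$ is
known from autonomous problems on noncompact spaces, see Contreras \cite{Co},
Ishii and Mitake \cite{IM}, and Akian, Gaubert and Walsh \cite{AGW}. What has
to be proved here is that calibrated curves exist although $\Phi$ may be
discontinuous, and that {\it every} dominated function is attained. The latter
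comes from the compactness in item~1.

Let $H(x,\xi,t)=\max_v[\xi v-L(x,v,t)]$ be the Hamiltonian. The solutions need
not be continuous, but they still solve the Hamilton-Jacobi equation.

\begin{proposition}\label{properties}
Assume {\rm (L1)} and {\rm (L2)}. Every solution $u$ is lower semicontinuous
and differentiable almost everywhere, and $d_tu+H(x,d_xu,t)=0$ wherever it is
differentiable.
\end{proposition}

We now look for solutions which recur in time as $L$ does. In the periodic
case these are the fixed points of one operator, modulo constants. In general
there is no such operator, and already their existence needs a different
argument.

\begin{definition}\label{family}
Let a subgroup $\Lambda\ne\{0\}$ of $\R$ act by homeomorphisms $\theta_s$ on a
metric space $\Omega$. A {\it return} from $\om$ to $\om'$ is a sequence
$r_n\to-\infty$ in $\Lambda$ such that $\theta_{r_n}\om\to\om'$. Let
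$L_\om$, $\om\in\Omega$, be Lagrangians satisfying (L1), (L2) and
\begin{equation}\label{shift}
L_{\theta_s\om}(x,v,t)=L_\om(x,v,t+s).
\end{equation}
They form a {\it recurrent family} if there is a return from any point of
$\Omega$ to any point of $\Omega$, the map $\om\mapsto L_\om$ is continuous
for locally uniform convergence, and $\om\mapsto\Phi_\om(z,w)$ is continuous
for each fixed pair $z<w$.

An {\it invariant solution} is a family $u_\om\in\cS^-(L_\om)$ such that
$\om\mapsto u_\om(z)$ is continuous for each $z$, and
\begin{equation}\label{equiv}
u_\om(z+s)=u_{\theta_s\om}(z)+a(s,\om)\qquad\text{for all }z\in Z,
\end{equation}
where $a$ is a function on $\Lambda\times\Omega$, called the {\it cocycle} of
$u$. We also write $u(z,\om)=u_\om(z)$.
\end{definition}

\begin{theorem}\label{existence}
Every recurrent family has an invariant solution. The cocycles of two
invariant solutions differ by $\vr(\theta_s\om)-\vr(\om)$ for some continuous
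function $\vr$.
\end{theorem}

Fix one such cocycle $a$. It takes the place of the critical value. Define the
{\it Peierls barrier} on $Z\times\Omega$ by
\[
h\big((z,\om),(w,\om')\big)=\liminf\big[\Phi_\zeta(z+s,w)+a(s,\zeta)\big],
\]
where $s\to-\infty$ in $\Lambda$, $\zeta\to\om'$ and $\theta_s\zeta\to\om$
(equalities are allowed). The {\it Aubry set} is $\cA=\{P:h(P,P)=0\}$, and its
{\it static classes} are the classes of the relation $h(P,Q)+h(Q,P)=0$.

\begin{theorem}\label{recurrent}
Let $\bA\subset\cA$ contain one point of each static class. Then
\[
f\longmapsto u_f=\min_{P\in\bA}\big[f(P)+h(P,\cdot)\big]
\]
is a bijection from the dominated functions on $\bA$ onto the invariant
solutions with cocycle $a$.
\end{theorem}

When $\Omega$ is a point and $\Lambda=\Z$, the continuity requirements of
definition~\ref{family} are void. Let $c=c(L)$ be the least $k$ for which
every closed curve of integer period has nonnegative $(L+k)$-action, and let
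\[
h_c\big((x,[s]),(y,[t])\big)=
\liminf_{n\to\infty}\big[\Phi((x,s-n),(y,t))+c\,(t-s+n)\big]
\]
on $M\times\mathbb S^1$, where $\mathbb S^1=\R/\Z$. Define $\cA$ and $\bA$
from $h_c$ as above.

\begin{corollary}\label{periodic}
Theorem~7 of \cite{CIS} holds for every continuous, convex, superlinear
Lagrangian of period~$1$. That is,
\[
f\mapsto\min_{P\in\bA}\big[f(P)+h_c(P,\cdot)\big],\qquad
f\mapsto\max_{P\in\bA}\big[f(P)-h_c(\cdot,P)\big]
\]
are bijections from the dominated functions on $\bA\neq\emptyset$ onto the
backward, respectively forward, weak KAM solutions of $L+c$ of period~$1$.
\end{corollary}

If $\Phi$ is continuous, as happens under power growth conditions \cite{CaC},
the periodic case belongs to discrete weak KAM theory \cite{Z}. For
semicontinuous costs, Ghoussoub \cite{G} studies weak KAM solutions as fixed
points of operators.

\begin{corollary}\label{minimal}
Let $\theta$ be a minimal flow on a compact metric space $\Omega$, and let
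$\bL:TM\times\Omega\to\R$ be continuous, convex and uniformly superlinear in
$v$. Put $L_\om(x,v,t)=\bL(x,v,\theta_t\om)$. Assume that there is no
Lavrentiev gap, i.e.\ each $\Phi_\om$ is also the infimum of the action over
Lipschitz curves. Then there are continuous functions $c:\Omega\to\R$ and
$V:M\times\Omega\to\R$ such that, for every $\om$,
\[
(x,t)\mapsto V(x,\theta_t\om)\quad\text{is a weak KAM solution of}\quad
L_\om+c(\theta_t\om).
\]
The functions $V$ with this property are exactly the restrictions to $t=0$ of
the $u_f$ of theorem~\ref{recurrent}, for
$a(s,\om)=-\int_0^sc(\theta_t\om)\,dt$.
\end{corollary}

There is no gap if each $L_\om$ satisfies Mather's hypotheses other than
periodicity, because minimizers are then $C^1$ \cite{M}. So a quasi-periodic
or almost periodic Lagrangian whose hull consists of such Lagrangians has a
quasi-periodic or almost periodic solution of $d_tu+H=c(\theta_t\om)$. No new
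frequencies appear and no arithmetic condition is needed. In general $c$
cannot be a constant: for $\bL=|v|^2-g(\om)$ one can take $V=0$ and $c=g$,
and $c$ is unique up to a coboundary.

In the measurable category the condition on the gap can be dropped too. Let
$\theta$ be an ergodic measure preserving flow on a Lebesgue probability space
$\Omega$. Let $L_\om$ depend measurably on $\om$ and satisfy (L1), (L2) and
\eqref{shift}. A {\it stationary solution} is a family
$u_\om\in\cS^-(L_\om)$, defined up to null sets, such that each $u_\om(z)$ is
measurable and \eqref{equiv} holds almost surely for each $s\in\R$.

Given a stationary solution $U$ with cocycle $a$, let $\cB_\om$ be the uniform
closure of the set of functions $U_\om[\ga]+b_\ga$, where $\ga$ is a ray of
$L_\om$. The shift $b\mapsto b(\cdot+s)-a(s,\om)$ takes $\cB_\om$ onto
$\cB_{\theta_s\om}$. A {\it stationary class} $\Ga$ is a measurable, shift
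invariant family of nonempty compact sets $\Ga_\om\subset\cB_\om$ which is
minimal among such families, up to null sets. Put
$b_{\Ga,\om}=\min_{b\in\Ga_\om}b$ and
$h(\Ga,\Ga')=\sup_Z(b_{\Ga,\om}-b_{\Ga',\om})$. This number is almost surely
constant.

\begin{theorem}\label{stationary}
Almost every $L_\om$ is tight. Stationary solutions exist, and their cocycle
$a$ is unique up to a measurable coboundary. The map
\[
f\longmapsto u_f=\essinf_\Ga\big[f(\Ga)+b_\Ga\big]
\]
is a bijection from the dominated functions on the set of stationary classes
onto the stationary solutions with cocycle $a$.
\end{theorem}

Stationary solutions were obtained by E, Khanin, Mazel and Sinai \cite{EKMS}
and by Iturriaga and Khanin \cite{IK} for nondegenerate forcings which are
independent in time, and there they are unique. Theorem~\ref{stationary} needs
no independence, nondegeneracy or moment condition.

Finally, three examples mark the limits of these results.

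\begin{proposition}\label{examples}\quad
\begin{enumerate}
\item For small $\e>0$ the Lagrangian
\[
L=\e v^2+(2\sin^5x-\sin^32\pi t)^2\,(1+v^{18}),\qquad x\in\R/2\pi\Z,
\]
satisfies all of Mather's hypotheses except completeness, and no backward
weak KAM solution of $L+c(L)$ of period~$1$ is continuous. Hence
corollary~\ref{minimal} is false without the assumption on the gap.
\item Theorem~\ref{main} is false without {\rm (L3)}, even for smooth complete
Lagrangians.
\item Corollary~\ref{periodic} is false if $L$ may take the value $+\infty$,
even if $H$ is Lipschitz, convex and coercive and only lower semicontinuous
solutions are counted.
\end{enumerate}
\end{proposition}

Item~3 contrasts with the autonomous case, where coercivity of $H$ is enough
for the representation of the solutions of $H(x,du)=c$, see \cite{FS}.

\section{The action potential}\label{potential}

In this section the Lagrangians satisfy (L1) and (L2), and $L_n\to L$ means
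locally uniform convergence. Fix a countable dense set $D_0\subset M$, let
$D=D_0\times\Q$ and fix $o\in D$.

We say that a nondecreasing function $C:[0,\infty)\to[0,\infty)$
{\it controls} $L$ on a set of times $I$ if for all $t\in I$ and $R\ge0$,
\[
L(x,v,t)\ge R|v|-C(R)\ \text{ for all }v,\qquad
L(x,v,t)\le C(R)\ \text{ for }|v|\le R.
\]
Then $L\ge-C(0)$ on $I$. If $[s,t]\subset I$, comparison with a geodesic gives
\begin{equation}\label{cone}
\Phi((x,s),(y,t))\le C(R)\,(t-s)\qquad\text{when }d(x,y)\le R\,(t-s).
\end{equation}
There is a control on each compact interval, and (L3) says that there is one
on $\bigcup_n[t_n,t_n+1]$.

If $L_n\to L$, then $L$ and the $L_n$ have a common control on each compact
interval. Indeed, given $R$, take $r\ge1$ such that
$L(x,v,t)-L(x,0,t)\ge(R+1)r$ for $|v|=r$. For large $n$, convexity gives
$L_n(x,v,t)\ge L_n(x,0,t)+R|v|$ for $|v|\ge r$, and on bounded sets the $L_n$
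are uniformly bounded.

We use Tonelli's theorem in the following form, see \cite[Chapter~3]{BGH} and
\cite{Io}. The case of varying $L_n$ reduces to that of a fixed Lagrangian by
interpolating linearly between the $L_n$ and treating $1/n$ as one more
position variable.

\begin{lemma}\label{tonelli}
If $L_n\to L$ and the curves $\ga_n:[a,b]\to M$ have bounded $L_n$-action,
then a subsequence converges uniformly to an absolutely continuous curve
$\ga$, and $A_L(\ga|_I)\le\liminf A_{L_n}(\ga_n|_I)$ for every interval
$I\subset[a,b]$.
\end{lemma}

In particular minimizers exist. Extending them by constants to a common
interval, one also sees that $\Phi_L(z,w)$ is lower semicontinuous in
$(L,z,w)$.

For $s\ge-\infty$, a {\it solution after $s$} is a dominated function on
$M\times(s,\infty)$ such that each point $z$ is the endpoint of a calibrated
curve on $(s,t(z)]$. For instance, $\Phi(p,\cdot)$ is a solution after $t(p)$.

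\begin{lemma}\label{bounds}
Let $u,v$ be solutions after $s$.
\begin{enumerate}
\item If $s<a<a'\le b$ and $C$ controls $L$ on $[a,b]$, the oscillation of $u$
on $M\times[a',b]$ is at most $2(b-a)\,C\big(\diam M/(a'-a)\big)$.
\item The function $t\mapsto\sup_x(u-v)(x,t)$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cone}, a dominated function is bounded below at each fixed time. Let
$m=\inf u(\cdot,a)$. On $M\times[a',b]$ the calibrated curves give
$u\ge m-(b-a)C(0)$, and \eqref{cone} gives $u\le m+(b-a)C(\diam M/(a'-a))$.
Item~2 holds because $u-v$ is nonincreasing along the curves calibrated by
$v$.
\end{proof}

The next lemma replaces the a priori Lipschitz estimate. It says that, up to
an error $\e$, the future of a solution is determined by its values at
finitely many points.

\begin{lemma}\label{screen}
Given $a<b$, a function $C$ and $\e>0$, there is a finite set
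$F\subset D\cap(M\times(a,b))$ with the following property. If $C$ controls
$L$ on $[a,b]$ and $u$ is a solution after some $s<a$, then
\begin{equation}\label{finite}
u(z)\le\min_{p\in F}\big[u(p)+\Phi(p,z)\big]\le u(z)+\e
\qquad\text{for }t(z)\ge b.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=C(1)+C(\diam M/(b-a))$ and $R=4\ell+1$. Divide $[a,b]$ into equal
intervals of length $2\rho$, with $4\rho\,C(R)\le\e$. Choose $F$ so that each
point of $M\times[a,b]$ is within $\rho/2$ of a point of $F$, both in space
and in time.

The first inequality is domination. For the second let $\ga$ be a calibrated
curve ending at $z$. It is a minimizer on $[a,b]$, so its length there is at
most
\[
A(\ga|_{[a,b]})+C(1)(b-a)\le\ell\,(b-a).
\]
Hence its length is at most $2\rho\ell$ on one interval
$[\tau-\rho,\tau+\rho]$ of the division. Take $p=(y,r)\in F$ within $\rho/2$
of $\hg(\tau)$. Then $d(y,\ga(\tau\pm\rho))\le R\rho/2$ and
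$|r-(\tau\pm\rho)|\ge\rho/2$. By \eqref{cone},
\[
\Phi(\hg(\tau-\rho),p)+\Phi(p,\hg(\tau+\rho))\le2\rho\,C(R)
\le A(\ga|_{[\tau-\rho,\tau+\rho]})+\e.
\]
Therefore
$u(p)+\Phi(p,z)\le u(\hg(\tau-\rho))+A(\ga|_{[\tau-\rho,t(z)]})+\e=u(z)+\e$.
\end{proof}

We call $F$ an {\it $\e$-screen} in $[a,b]$. For $u,v\in\cS^-$, \eqref{finite}
gives
\begin{equation}\label{difference}
u(z)-v(z)\le\max_F(u-v)+\e\qquad\text{for }t(z)\ge b.
\end{equation}
Consequently
\[
\de(u,v):=\sup_Z(u-v)=\sup_D(u-v),
\]
and a solution is determined by its restriction to $D$.

\begin{lemma}\label{criterion}
A function $u:Z\to\R$ is a solution if and only if
\begin{equation}\label{fixed}
u(z)=\inf_{t(p)\le s}\big[u(p)+\Phi(p,z)\big]
\qquad\text{for all $z$ and all }s<t(z).
\end{equation}
\end{lemma}

\begin{proof}
Solutions clearly satisfy \eqref{fixed}. Conversely, \eqref{fixed} implies
that $u$ is dominated. Given $z=(x,t)$, choose $p_n$ with $t(p_n)\to-\infty$
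and $u(p_n)+\Phi(p_n,z)\le u(z)+1/n$, and let $\ga_n$ be a minimizer from
$p_n$ to $z$. By domination,
\[
u(\hg_n(s))+A(\ga_n|_{[s,t]})\le u(z)+1/n\qquad\text{for }t(p_n)\le s<t.
\]
So the actions are bounded on each compact interval. By lemma~\ref{tonelli} we
can assume that $\ga_n$ converges locally uniformly to a curve
$\ga:(-\infty,t]\to M$.

Let $s<t$ be a time where $\ga$ is differentiable, let $R>|\dot\ga(s)|$ and
let $C$ be a control on $[s-1,s]$. For small $\rho>0$ we have
$d(\ga(s-\rho),\ga(s))<R\rho$, and hence $d(\ga_n(s-\rho),\ga(s))<R\rho$ for
large $n$. By \eqref{cone}, $u(\hg(s))\le u(\hg_n(s-\rho))+C(R)\rho$. Since
$A(\ga_n|_{[s-\rho,s]})\ge-C(0)\rho$, we get
\[
u(\hg(s))+A(\ga_n|_{[s,t]})\le u(z)+1/n+2C(R)\rho.
\]
Letting $n\to\infty$ and then $\rho\to0$ gives
$u(\hg(s))+A(\ga|_{[s,t]})\le u(z)$. As $u$ is dominated, $\ga$ is calibrated
on $[s,t]$. This holds for almost every $s$, so $\ga$ is calibrated.
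\end{proof}

\begin{lemma}\label{infimum}
If a nonempty set $\cU\subset\cS^-$ is bounded below at one point, then
$\inf\cU\in\cS^-$.
\end{lemma}

\begin{proof}
The infimum is finite everywhere by item~1 of lemma~\ref{bounds}, and
\eqref{fixed} is preserved by infima.
\end{proof}

\begin{lemma}\label{limit}
Let $L_n\to L$, and assume that $\Phi_n(p,q)\to\Phi(p,q)$ for all $p<q$ in
$D$. Let $u_n$ be a solution of $L_n$ after $s_n$, where $s_n\to-\infty$, and
suppose that $(u_n)$ is bounded at one point. Then a subsequence converges on
$D$ to some $u\in\cS^-(L)$. If $\Phi_n\to\Phi$ at all pairs, then convergence
on $D$ implies convergence at every point.
\end{lemma}

\begin{proof}
By lemma~\ref{bounds} the sequence is bounded at each point, so a subsequence
converges on $D$ to a function $g$. The $L_n$ have common controls and
therefore common screens. Passing to the limit in the domination inequality
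and in \eqref{finite},
\[
g(q)=\inf\{g(p)+\Phi(p,q):p\in D,\ t(p)\le s\}
\qquad\text{for }q\in D,\ s<t(q).
\]
Define $u(z)=\inf\{g(p)+\Phi(p,z):p\in D,\ p<z\}$. Then $u=g$ on $D$. The
triangle inequality for $\Phi$ shows that $u$ is dominated, hence finite.
Together with the last display, it also shows that the infimum defining $u(z)$
can be restricted to $t(p)\le s$, for any $s<t(z)$. So $u\in\cS^-$ by
lemma~\ref{criterion}. The last assertion follows by applying \eqref{finite}
to $u_n$ and to $u$ with a common screen.
\end{proof}

\section{Weak KAM solutions}\label{solutions}

\proofof{theorem~\ref{main}}

We begin with item~1. Lemma~\ref{limit}, with $L_n=L$ and
$u_n=\Phi(o-n,\cdot)-\Phi(o-n,o)$, gives a solution.

Let $C$ control $L$ on all the intervals $[t_n,t_n+1]$, and let $F$ be an
$\e$-screen for $C$ in $[\frac12,1]$. By lemma~\ref{bounds} the oscillation of
a solution on $F+t_n$ is at most a constant $K$ which depends only on $C$ and
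$M$. Applying \eqref{difference} to the translates of $L$ by $t_n$, we get
\[
\|u-v\|\le\liminf_n\ \osc_{F+t_n}(u-v)+2\e\le2K+2\e .
\]
Suppose that $u_1,\dots,u_m$ are at mutual distances greater than $4\e$, and
fix $p_0\in F$. For large $n$, any two of the vectors
\[
\big(u_i(p+t_n)-u_i(p_0+t_n)\big)_{p\in F}\in[-K,K]^F
\]
differ by more than $\e$ in some coordinate. This bounds $m$, so $\cS^-/\R$ is
totally bounded. It is complete because \eqref{fixed} is preserved by uniform
limits.

We turn to item~2. Let $\ga$ be a ray. The function
$\Phi(\hg(s),\cdot)-A(\ga|_{[s,t_\ga]})$ is a solution after $s$, and its
value at $\hg(t)$ is $-A(\ga|_{[t,t_\ga]})$ for $s<t\le t_\ga$. By
lemma~\ref{limit}, $b_\ga\in\cS^-$, and $b_\ga(\hg(t))=-A(\ga|_{[t,t_\ga]})$.
Thus for $u\in\cS^-$,
\[
u[\ga]=\lim_{s\to-\infty}(u-b_\ga)(\hg(s))\le\de(u,b_\ga).
\]
Letting $s\to-\infty$ in $u(z)\le u(\hg(s))+\Phi(\hg(s),z)$ gives
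$u\le u[\ga]+b_\ga$. Hence
\begin{equation}\label{trace}
u[\ga]=\de(u,b_\ga),\qquad h(\ga,\eta)=\de(b_\ga,b_\eta).
\end{equation}
So $h$ is finite, and two rays are in the same class if and only if
$b_\ga-b_\eta$ is constant.

Next we show that, for a ray $\eta$ and a nonempty set $\cU\subset\cS^-$ on
which $\de(\cdot,b_\eta)$ is bounded below,
\begin{equation}\label{commute}
\inf\cU\in\cS^-\qquad\text{and}\qquad
\de(\inf\cU,b_\eta)=\inf_{u\in\cU}\de(u,b_\eta).
\end{equation}
We have $u\ge b_\eta+\de(u,b_\eta)-\diam(\cS^-/\R)$, so the first assertion
follows from lemma~\ref{infimum}. The functions
\[
u\longmapsto\de(u,b_\eta)-(u-b_\eta)(\hat\eta(s))
\]
are $1$-Lipschitz on $\cS^-/\R$, and by \eqref{trace} they tend pointwise to
$0$ as $s\to-\infty$. By compactness the convergence is uniform. So for each
$\e>0$ there is a single point $z$ such that
$(u-b_\eta)(z)\ge\de(u,b_\eta)-\e$ for all $u\in\cS^-$. This proves the
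inequality $\ge$ in \eqref{commute}, and the other one is trivial.

Let $f$ be dominated. By \eqref{trace} and \eqref{commute}, the function
$u_f=\inf_{\ga\in\bA}[f(\ga)+b_\ga]$ is a solution and
\[
u_f[\eta]=\inf_{\ga\in\bA}\big[f(\ga)+h(\ga,\eta)\big]=f(\eta)
\qquad\text{for }\eta\in\bA.
\]
Conversely let $u\in\cS^-$ and $f(\ga)=u[\ga]$. By \eqref{trace}, $f$ is
dominated, and the function $u[\ga]+b_\ga\ge u$ depends only on the class of
$\ga$. If $\ga$ is a calibrated curve ending at $z$, then $\ga$ is a ray,
$u[\ga]=u(z)$ and $b_\ga(z)=0$. Hence $u=u_f$, and the infimum is attained.
\qed

\proofof{proposition~\ref{properties}}

By \eqref{finite}, on each set $\{t\ge b\}$ the function $u$ is a uniform
limit of lower semicontinuous functions. In a chart and for bounded times,
there is $K$ such that $u-Kt$ is nonincreasing in every direction $(v,1)$ with
$|v|\le1$. After a linear change of coordinates it is monotone in each
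variable, and such functions are differentiable almost everywhere \cite{ChC}.

Suppose that $du(x,t)=(\xi,e)$ in a chart. Domination along straight segments
gives $e+H(x,\xi,t)\le0$. Let $\ga$ be a calibrated curve ending at $(x,t)$
and put $y_\rho=x-\ga(t-\rho)$. Then
\[
\xi\,y_\rho+e\rho+o(|y_\rho|+\rho)=A(\ga|_{[t-\rho,t]}).
\]
The right hand side is at least $R\,d(x,\ga(t-\rho))-C(R)\rho$ for every $R$,
so $y_\rho=O(\rho)$. It is also at least
$\xi\,y_\rho-\int_{t-\rho}^tH(\ga(\tau),\xi,\tau)\,d\tau$. Since $H$ is
continuous, dividing by $\rho$ gives $e+H(x,\xi,t)\ge0$.
\qed

\medskip
The invariant solutions will come from the following lemma. Selecting a
solution by minimizing a strictly convex function is Favard's idea \cite{Fv},
and our function is modelled on Day's norm \cite{Da}. Note that a map between
sets of solutions which preserves $\de$ commutes with the addition of
constants, and satisfies $Ju\le Jv$ if and only if $u\le v$.

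\begin{lemma}\label{centre}
To each $L$ satisfying {\rm (L1)--(L3)} one can assign an element of
$\cS^-(L)/\R$, its {\rm centre}, in such a way that every bijection
$\cS^-(L)\to\cS^-(L')$ which preserves $\de$ takes centre to centre.
\end{lemma}

\begin{proof}
Let $X=\cS^-/\R$. Consider the functions $\nu:\cS^-\to\R$ such that
$\nu(u)-\nu(v)\le\de(u,v)$. One of them is $\nu(u)=u(o)$. For each such $\nu$,
\[
g_\nu(u,v)=\de(u,v)-\nu(u)+\nu(v)
\]
is a function on $X\times X$. It satisfies $0\le g_\nu(u,v)\le\|u-v\|$, it is
$1$-Lipschitz in each variable, and it determines $\nu$ up to a constant. By
the Arzel\`a-Ascoli theorem the $g_\nu$ form a compact convex set
$\mathcal G\subset C(X\times X)$.

Let $m_n$ be the largest cardinality of a subset of $X$ with mutual distances
greater than $1/n$, and let $\mathcal P_n$ be the family of such subsets with
$m_n$ elements. Each of them is $1/n$-dense in $X$. The function
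\[
N(g)=\sum_{n\ge1}2^{-n}\sup_{E\in\mathcal P_n}
\frac1{m_n^2}\sum_{u,v\in E}g(u,v)^2
\]
is continuous on $C(X\times X)$ and each of its terms is convex. If $g\ne g'$,
there are $n$ and $\kappa>0$ such that every $E\in\mathcal P_n$ contains a
pair where $|g-g'|\ge\kappa$. The parallelogram identity then gives
\[
N\Big(\frac{g+g'}2\Big)\le\frac{N(g)+N(g')}2-\frac{2^{-n}\kappa^2}{4m_n^2}.
\]
So $N$ has a unique minimum point $g_\nu$ on $\mathcal G$. Define the centre
as the class of
\[
U=\inf_{u\in\cS^-}\big[u-\nu(u)\big].
\]
For a fixed solution $v$ we have
$u-v\ge\de(u,v)-\diam X\ge\nu(u)-\nu(v)-\diam X$. So $U\in\cS^-$ by
lemma~\ref{infimum}, and $U$ is the greatest lower bound of the functions
$u-\nu(u)$ in the ordered set $\cS^-$. Every step of the construction is thus
expressed in terms of $\de$ alone.
\end{proof}

\section{The Peierls barrier}\label{peierls}

In this section $(L_\om)$ is a recurrent family and
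$\cS^-_\om=\cS^-(L_\om)$. If $(r_n)$ is a return from $\om$ to $\om'$, the
Lagrangians $L_{\theta_{r_n}\om}$ have a common control on $[0,1]$. By
\eqref{shift}, each $L_\om$ is tight.

For complete periodic Lagrangians, Charfi \cite{Ch} showed that the
Lax-Oleinik operator is an isometry on the set of global solutions. The next
lemma plays that role here. It is close in spirit to the results of Sacker and
Sell \cite{SS} on uniformly stable skew products.

\begin{lemma}\label{transport}
Let $(r_n)$ be a return from $\om$ to $\om'$, and let $a_n$ be constants such
that $u_0(o+r_n)-a_n$ is bounded for some $u_0\in\cS^-_\om$. Along a
subsequence, the pointwise limit
\[
Ju=\lim_n\big[u(\cdot+r_n)-a_n\big]
\]
exists for all $u\in\cS^-_\om$, and $J:\cS^-_\om\to\cS^-_{\om'}$ is a
bijection which preserves $\de$.
\end{lemma}

\begin{proof}
The functions $u(\cdot+r_n)-a_n$ are solutions of $L_{\theta_{r_n}\om}$. They
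are bounded at $o$, because $u-u_0$ is bounded. By theorem~\ref{main},
$\cS^-_\om$ is separable for the uniform distance. A diagonal subsequence
therefore gives convergence on $D$ for all $u$, and by lemma~\ref{limit} the
limits are solutions of $L_{\om'}$.

Clearly $\de(Ju,Jv)\le\de(u,v)$. Let $F$ be a common $\e$-screen in $[0,1]$
for the $L_{\theta_{r_n}\om}$. For each $z$, \eqref{difference} gives
\[
(u-v)(z)\le\lim_n\max_{F+r_n}(u-v)+\e=\max_F(Ju-Jv)+\e .
\]
So $J$ preserves $\de$. A return from $\om'$ to $\om$ gives in the same way a
map $J':\cS^-_{\om'}\to\cS^-_\om$. Then $JJ'$ induces an isometry of the
compact space $\cS^-_{\om'}/\R$ into itself. Such an isometry is onto, and
hence so is $J$.
\end{proof}

\begin{lemma}\label{continuity}
Let $\vr:\Omega\to\R$. If $\vr(\theta_{r_n}\om)\to\vr(\om')$ for all
$\om,\om'$ and every return from $\om$ to $\om'$, then $\vr$ is continuous.
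\end{lemma}

\begin{proof}
Let $\om_n\to\om'$ and fix $\om$. Using a return from $\om$ to $\om_n$, choose
$r_n<-n$ with $d(\theta_{r_n}\om,\om_n)<1/n$ and
$|\vr(\theta_{r_n}\om)-\vr(\om_n)|<1/n$. Then $(r_n)$ is a return from $\om$
to $\om'$, so $\vr(\om_n)\to\vr(\om')$.
\end{proof}

\proofof{theorem~\ref{existence}}

Let $U_\om$ be the representative of the centre of $L_\om$ with $U_\om(o)=0$.
Translation by $s$ is a bijection $\cS^-_\om\to\cS^-_{\theta_s\om}$ which
preserves $\de$. By lemma~\ref{centre}, $U$ satisfies \eqref{equiv} with
$a(s,\om)=U_\om(o+s)$.

Given a return from $\om$ to $\om'$, apply lemma~\ref{transport} with
$a_n=a(r_n,\om)$. Then $JU_\om=\lim U_{\theta_{r_n}\om}$ represents the centre
of $L_{\om'}$ and vanishes at $o$, so it is $U_{\om'}$. Since this applies to
every subsequence of the return, $U_{\theta_{r_n}\om}\to U_{\om'}$. By
lemma~\ref{continuity}, $U$ is an invariant solution.

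Now let $u,v$ be invariant solutions with cocycles $a,a'$, and put
$\vr(\om)=\de(u_\om,v_\om)$. By \eqref{equiv},
\begin{equation}\label{coboundary}
a'(s,\om)-a(s,\om)=\vr(\theta_s\om)-\vr(\om).
\end{equation}
Take a return from $\om$ to $\om'$, and let $J$ be given by
lemma~\ref{transport} with $a_n=a(r_n,\om)$. Then $Ju_\om=u_{\om'}$ and
$Jv_\om=v_{\om'}+\lim\vr(\theta_{r_n}\om)-\vr(\om)$. Since $J$ preserves
$\de$, this limit is $\vr(\om')$. So $\vr$ is continuous by
lemma~\ref{continuity}.
\qed

\begin{remark}\label{onD}
Suppose that $\om\mapsto\Phi_\om(p,q)$ is only known to be continuous for
$p,q\in D$. The proof of lemma~\ref{transport} is then valid with convergence
on $D$, and the argument above shows that $\om\mapsto U_\om(p)$ is continuous
for $p\in D$.
\end{remark}

From now on $U$ is any invariant solution and $a$ is its cocycle, and
invariant solutions are understood to have cocycle $a$. We call
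{\it transports} the maps $J$ of lemma~\ref{transport} with $a_n=a(r_n,\om)$.
If a family of solutions $u_\om$ satisfies \eqref{equiv}, then
$Ju_\om=\lim u_{\theta_{r_n}\om}$. By lemma~\ref{continuity}, such a family is
an invariant solution if and only if
\begin{equation}\label{parallel}
Ju_\om=u_{\om'}\qquad\text{for every transport }J:\cS^-_\om\to\cS^-_{\om'}.
\end{equation}

\begin{lemma}\label{infinv}
If a nonempty set of invariant solutions is bounded below at one point of
$Z\times\Omega$, its infimum is an invariant solution.
\end{lemma}

\begin{proof}
By lemma~\ref{infimum} the infimum is a solution for one $\om$. Transports are
isomorphisms of ordered sets, and by \eqref{parallel} they take the members of
the set over $\om$ to its members over $\om'$. So the infimum is a solution
for every $\om'$, and it satisfies \eqref{equiv} and \eqref{parallel}.
\end{proof}

\begin{lemma}\label{barrier}
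Every invariant solution satisfies $u(Q)-u(P)\le h(P,Q)$. For each $P$, the
function $h(P,\cdot)$ is an invariant solution. In particular $h$ is finite
and satisfies the triangle inequality.
\end{lemma}

\begin{proof}
The first assertion follows from
\[
u_\zeta(w)-u_{\theta_s\zeta}(z)\le\Phi_\zeta(z+s,w)+a(s,\zeta).
\]
Let $P=(z,\om_0)$ and $k_\om=h(P,(\cdot,\om))$. Take sequences
$s_n\to-\infty$ and $\zeta_n\to\om$ with
$\zeta_n':=\theta_{s_n}\zeta_n\to\om_0$. The function
\[
k_n=\Phi_{\zeta_n}(z+s_n,\cdot)+a(s_n,\zeta_n)
\]
is a solution of $L_{\zeta_n}$ after $t(z)+s_n$. Put $t_1=t(z)+1$. By the
inequality above, and by item~2 of lemma~\ref{bounds} from time $t_1+s_n$ on,
we have for large $n$
\[
-U_{\zeta'_n}(z)\le k_n(o)-U_{\zeta_n}(o)\le
\sup_x\big[\Phi_{\zeta'_n}(z,(x,t_1))-U_{\zeta'_n}(x,t_1)\big].
\]
The right hand side is bounded, by \eqref{cone} and item~1 of
lemma~\ref{bounds}. By lemma~\ref{limit}, a subsequence of $k_n$ converges
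pointwise to an element of $\cS^-_\om$. Now $k_\om$ is the infimum of all the
limits obtained in this way, and $k_\om\ge U_\om-U(P)$. So $k_\om\in\cS^-_\om$
by lemma~\ref{infimum}.

By \eqref{equiv} for $U$, $a(s,\zeta)=a(s-r,\theta_r\zeta)+a(r,\zeta)$ and
$a(r,\cdot)$ is continuous. Hence
\begin{multline*}
\Phi_\zeta(z+s,w+r)+a(s,\zeta)\\
=\Phi_{\theta_r\zeta}(z+s-r,w)+a(s-r,\theta_r\zeta)+a(r,\zeta),
\end{multline*}
and taking lower limits we see that $k$ satisfies \eqref{equiv}.

It remains to check \eqref{parallel}. Let $J$ be a transport from $\om$ to
$\om'$, let $J'$ be one from $\om'$ to $\om$, and put $G=J'J$. Being a lower
limit, $k_\om(w)$ is lower semicontinuous in $\om$. Therefore
$Jk_\om\ge k_{\om'}$ and $J'k_{\om'}\ge k_\om$, so that
\[
Gk_\om\ge J'k_{\om'}\ge k_\om .
\]
The sequence $G^nk_\om$ is thus nondecreasing. Since $GU_\om=U_\om$, it stays
at a constant uniform distance from $U_\om$. By item~1 of theorem~\ref{main}
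it converges uniformly, and so
$\de(Gk_\om,k_\om)=\de(G^{n+1}k_\om,G^nk_\om)\to0$. Hence both inequalities
above are equalities. As $J'$ is injective, $Jk_\om=k_{\om'}$.
\end{proof}

\proofof{theorem~\ref{recurrent}}

We follow the plan of \cite{CIS}. The difference is that we choose the limit
point of a calibrated curve with care, since $u$ and $\Phi$ need not be
continuous there.

Let $u$ be an invariant solution and $Q=(w,\om)$. We claim that there is
$P\in\cA$ such that
\begin{equation}\label{attained}
u(Q)=u(P)+h(P,Q).
\end{equation}
Let $\ga$ be a ray calibrated by $u_\om$ and ending at $w$. The function
\[
\Delta(z,z')=\Phi_\om(z,z')+u_\om(z)-u_\om(z')
\]
is nonnegative, satisfies the triangle inequality, and vanishes on pairs of
points of $\hg$. Take a return $(s_n)$ from $\om$ to $\om$, put
$\om_n=\theta_{s_n}\om$, and let $C$ be a common control for the $L_{\om_n}$
on $[0,1]$. The curves $\ga(\cdot+s_n)|_{[0,1]}$ are minimizers of
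$L_{\om_n}$. Passing to a subsequence, we can assume by lemma~\ref{tonelli}
that they converge uniformly to a curve $\sigma$, and also that
$r_n:=s_{n+1}-s_n\to-\infty$.

Choose $\tau\in(0,1)$ where $\sigma$ is differentiable, and
$R>|\dot\sigma(\tau)|$. Put $p=\hat\sigma(\tau)$, $p_n=p+s_n$ and
$q_n^\pm=\hg(\tau\pm\rho+s_n)$. For small $\rho>0$ and then large $n$,
\eqref{cone} applies to the pairs $(q_n^-,p_n)$ and $(p_n,q_n^+)$. The action
of $\ga$ from $q_n^-$ to $q_n^+$ is at least $-2C(0)\rho$. Hence
\[
\Delta(q_n^-,p_n)+\Delta(p_n,q_n^+)\le4C(R)\rho .
\]
Going along $\ga$, we also have
\begin{align*}
\Delta(p_n,w)&\le\Delta(p_n,q_n^+),\\
\Delta(p_{n+1},p_n)&\le\Delta(p_{n+1},q_{n+1}^+)+\Delta(q_n^-,p_n).
\end{align*}
The left hand sides do not depend on $\rho$, so they tend to $0$. By
\eqref{equiv} they can be written as
\begin{align*}
\Delta(p_n,w)&=\big[\Phi_\om(p+s_n,w)+a(s_n,\om)\big]
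+u_{\om_n}(p)-u_\om(w),\\
\Delta(p_{n+1},p_n)&=\big[\Phi_{\om_n}(p+r_n,p)+a(r_n,\om_n)\big]
+u_{\om_{n+1}}(p)-u_{\om_n}(p).
\end{align*}
For $P=(p,\om)$ we obtain $h(P,Q)\le u(Q)-u(P)$ and $h(P,P)\le0$.
Lemma~\ref{barrier} gives the opposite inequalities, and the claim is proved.
In particular $\cA\ne\emptyset$.

If $P'\in\bA$ represents the class of $P$, then
\[
u(P')+h(P',Q)\le u(P)+h(P,P')+h(P',P)+h(P,Q)=u(Q).
\]
Together with lemma~\ref{barrier}, this shows that $f=u|_\bA$ is dominated,
that $u=u_f$, and that the minimum is attained.

Conversely, if $f$ is dominated, then $\inf_{P\in\bA}[f(P)+h(P,\cdot)]$
coincides with $f$ on $\bA$. By lemmas~\ref{barrier} and~\ref{infinv} it is an
invariant solution. So the map is well defined and injective.
\qed

\proofof{corollary~\ref{periodic}}

Take $\Omega$ a point and $\Lambda=\Z$. The cocycle is $a(n)=-c'n$ for some
$c'\in\R$, and $u$ is invariant if and only if $u+c't$ is a periodic solution
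of $L+c'$. By domination, closed curves of integer period have nonnegative
$(L+c')$-action. Since $\cA\ne\emptyset$, there are such curves with
arbitrarily long periods and $(L+c')$-action tending to $0$. Hence $c'=c$, and
\[
h_c([z],[w])=h(z,w)+c\,(t(w)-t(z)).
\]
The first bijection is now theorem~\ref{recurrent}, and the second follows by
reversing time. In \cite{CIS} the static classes and domination are defined
with the infimum $\Phi_c$ of the $(L+c)$-action over curves of all lengths.
This makes no difference, because for $P\in\cA$ we have
$\Phi_c(P,\cdot)\le h_c(P,\cdot)\le h_c(P,P)+\Phi_c(P,\cdot)=\Phi_c(P,\cdot)$.
\qed

\proofof{corollary~\ref{minimal}}

We know that $\Phi_\om(z,w)$ is lower semicontinuous in $(\om,z,w)$. Take an
almost minimizing Lipschitz curve from $z$ to $w$. It can be joined to any
sufficiently close endpoints by replacing its two ends, on intervals of length
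about $\rho$, with geodesics of bounded speed. This changes the action by
$O(\rho)$, and the action of curves of bounded speed is equicontinuous in
$\om$. So $\Phi$ is also upper semicontinuous. By minimality, $(L_\om)$ is a
recurrent family with $\Lambda=\R$.

All the $L_\om$ have a common control, so \eqref{finite} shows that invariant
solutions are jointly continuous on $Z\times\Omega$. Let $U$ be one of them.
Its cocycle $a_0$ is then continuous. Put $c(\om)=-a_0(1,\om)$ and
$\vr(\om)=\int_0^1a_0(t,\om)\,dt$. We have
\begin{align*}
-\int_0^sc(\theta_t\om)\,dt&=\int_0^s\big[a_0(t+1,\om)-a_0(t,\om)\big]\,dt\\
&=a_0(s,\om)+\vr(\theta_s\om)-\vr(\om),
\end{align*}
and this is the cocycle of $U_\om-\vr(\om)$. The formula
$u_\om(x,t)=V(x,\theta_t\om)-\int_0^tc(\theta_\tau\om)\,d\tau$ identifies the
invariant solutions having this cocycle with the functions $V$ of the
statement.
\qed

\section{Stationary solutions}

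\proofof{theorem~\ref{stationary}}

Let $\mathcal L$ be the set of Lagrangians satisfying (L1) and (L2), with the
coarsest topology which contains that of locally uniform convergence and makes
the functions $L\mapsto\Phi_L(p,q)$, $p<q$ in $D$, continuous. It is separable
and metrizable, and the rational translations act on it by homeomorphisms. The
added functions are lower semicontinuous for locally uniform convergence, so
$\om\mapsto L_\om\in\mathcal L$ is measurable.

Let $Y_0$ be the support of the law of $L_\om$, and let $Y$ be the set of
points of $Y_0$ which have rational returns to every point of $Y_0$. If
$O\subset\mathcal L$ is open and meets $Y_0$, the event
\[
\{\om:L_{\theta_s\om}\in O\text{ for arbitrarily negative }s\in\Q\}
\]
has positive probability and is invariant under rational times. The flow acts
continuously on $L^2(\Omega)$ and is ergodic, so this event has probability
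one. Using a countable base we get $L_\om\in Y$ almost surely. In particular
$L_\om$ is almost surely tight.

When $L_\om$ is tight, let $U_\om$ represent its centre, with $U_\om(o)=0$. By
lemma~\ref{centre}, \eqref{equiv} holds for all real $s$. By remark~\ref{onD},
applied to $Y$ with $\Lambda=\Q$, $U_\om(p)$ is measurable for $p\in D$. By
\eqref{finite} the same is true at every point. So $U$ is a stationary
solution. Formula \eqref{coboundary} gives the uniqueness of the cocycle.

Now let $U$ be any stationary solution and $a$ its cocycle. We regard
solutions as points of the Polish space $\R^D$. By \eqref{trace},
$\de(U_\om,b)=0$ for $b\in\cB_\om$. So $\cB_\om$ is compact by
theorem~\ref{main}, and the uniform and product topologies agree on it. A
family of compact subsets of $\R^D$ is measurable if the event that it meets a
given open set is measurable. As $\Omega$ is complete, this is equivalent to
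the measurability of its graph, and projections to $\Omega$ of measurable
subsets of its product with a Polish space are measurable
\cite[Chapter~III]{CV}.

By lemma~\ref{tonelli}, the pairs $(\om,\ga)$ such that $\ga$ is a ray of
$L_\om$ form a measurable subset of $\Omega\times C((-\infty,-n],M)$, on which
$b_\ga$ and $U_\om[\ga]=\de(U_\om,b_\ga)$ are measurable. Each ray is in the
class of its restrictions. Hence $\cB_\om$ is measurable.

Let us call {\it invariant set} a measurable, shift invariant family of
nonempty compact subsets of $\cB_\om$. We need two facts.

\smallskip
(a) {\it If $g(\om,b)$ is measurable, continuous in $b$ and shift invariant,
then its maximum over an invariant set is almost surely constant, and the
points where it is attained form an invariant set.} This follows from
ergodicity and the properties just recalled.

(b) {\it Every invariant set $\Ga^1$ contains a stationary class.} Take a
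bounded metric and a dense sequence $(y_j)$ in $\R^D$, and put
$m(\Ga)=\sum_j2^{-j}\,\mathbb E\dist(y_j,\Ga_\om)$. Then $m$ increases
strictly when $\Ga$ is reduced on a set of positive probability. Choose
inductively an invariant set $\Ga^{n+1}\subset\Ga^n$ for which $m$ is within
$1/n$ of its supremum over the invariant subsets of $\Ga^n$. The intersection
of the $\Ga^n$ is invariant, and all its invariant subsets have the same value
of $m$. So it is minimal.

\smallskip
By lemma~\ref{infimum} each $b_\Ga$ is a stationary solution with cocycle $a$.
Let $u$ be another one. By (a) and minimality, $\de(u_\om,b)$ takes almost
surely one constant value $u[\Ga]$ for all $b\in\Ga_\om$. Thus
$u[\Ga]=\de(u_\om,b_{\Ga,\om})$ and $b_\Ga[\Ga']=h(\Ga,\Ga')$. It follows that
$\Ga\mapsto u[\Ga]$ is dominated.

This function determines $u$. Indeed, suppose that $u[\Ga]=v[\Ga]$ for all
$\Ga$. By (a) and (b), the maximum of $|\de(u_\om,b)-\de(v_\om,b)|$ over
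$\cB_\om$ is attained on a stationary class, so it is zero. Then
$u_\om[\ga]=v_\om[\ga]$ for all rays, and $u_\om=v_\om$ by theorem~\ref{main}.

Finally let $f$ be dominated and put $g_\Ga=f(\Ga)+b_\Ga$. Choose a countable
set of classes whose infimum $u$ realizes $\essinf_\Ga g_\Ga(p)$ for every
$p\in D$. Fix a class $\Ga'$. For each $\Ga$, almost surely,
\[
\de(g_{\Ga,\om},b)=f(\Ga)+h(\Ga,\Ga')\ge f(\Ga')
\qquad\text{for }b\in\Ga'_\om .
\]
Statement \eqref{commute} extends by uniform approximation from the functions
$b_\eta$ to all $b\in\cB_\om$. Hence $u$ is a stationary solution and
$u[\Ga']\ge f(\Ga')$. Almost surely $u\le g_{\Ga'}$ on $D$, and therefore on
$Z$. So $u=u_f$ and $u_f[\Ga']=f(\Ga')$.
\qed

\section{Examples}

\proofof{proposition~\ref{examples}}

Item~1 adapts the examples of Mani\`a and of Ball and Mizel \cite{BM}. The
Lagrangian is analytic and periodic, and $L_{vv}\ge2\e$. The function
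$W=(2\sin^5x-\sin^32\pi t)^2$ vanishes exactly on the graphs of
\[
\sigma_1(t)=\arcsin\big((\tfrac12\sin^32\pi t)^{1/5}\big),\qquad
\sigma_2=\pi-\sigma_1 .
\]
These curves are smooth outside $\frac12\Z$, and
$|\dot\sigma_i|=O(\dist(t,\frac12\Z)^{-2/5})$. So
$B=\int_0^1\dot\sigma_i^2\,dt$ is finite and $-B\e\le c\le0$. Let $u$ be a
periodic solution of $L+c$ and $m=\inf u$. The estimates below are uniform in
$u$.

Take $z$ with $1\le t(z)<2$ and $u(z)\le m+\e$, and a calibrated curve $\ga$
ending at $z$. For $0\le s\le1$,
\[
u(\hg(s))+A_L(\ga|_{[s,t(z)]})\le m+(1+2B)\e .
\]
Thus $u(\hg(s))\le m+O(\e)$ and $\int_0^1W(\hg)\,dt=O(\e)$. So there are
$s\in[\frac18,\frac14]$ and $i$ such that $d(\ga(s),\sigma_i(s))\le\rho$,
where $\rho=\rho(\e)>0$ tends to $0$ with $\e$. Go from $\hg(s)$ to
$\hat\sigma_i(s+\rho)$ with bounded speed, and then follow $\sigma_i$ until
time $1$. The action is $O(\rho+\e)$. With $x_0=\sigma_i(0)\in\{0,\pi\}$ we
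get
\begin{equation}\label{low}
u(x_0,0)=u(x_0,1)\le m+o(1)\qquad\text{as }\e\to0 .
\end{equation}

Now let $0<r_0<\frac18$ and let $\eta:[-\frac14,-r_0]\to M$ be any curve
ending at $x_0$. Put $y(r)=|\sin\eta(-r)|$, so that $y(r_0)=0$ and
$|y'(r)|\le|\dot\eta(-r)|$. On $[0,\frac14]$ we have $\sin2\pi r\ge4r$. Hence
$W(\hat\eta(-r))\ge r^6$ as long as $y(r)\le r^{3/5}$. If this is so on all of
$[r_0,\frac14]$, then $A_L(\eta)\ge\int_{1/8}^{1/4}r^6\,dr$. Otherwise let
$r_1$ be the first $r$ with $y(r)=r^{3/5}$. By H\"older's inequality,
\begin{align*}
r_1^{54/5}\le\Big(\int_{r_0}^{r_1}|y'|\,dr\Big)^{18}
&\le\int_{r_0}^{r_1}r^6|y'|^{18}\,dr\;
\Big(\int_0^{r_1}r^{-6/17}\,dr\Big)^{17}\\
&\le A_L(\eta)\,\big(\tfrac{17}{11}\big)^{17}\,r_1^{11}.
\end{align*}
Since $54/5<11$, in both cases $A_L(\eta)\ge\kappa$ for an absolute constant
$\kappa>0$. Taking $\eta$ calibrated, we get
$u(x_0,-r_0)\ge m+\kappa-B\e$ for all $r_0\in(0,\frac18)$. By \eqref{low}, $u$
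is discontinuous at $(x_0,0)$ when $\e$ is small.

If corollary~\ref{minimal} held for this Lagrangian with $\Omega=\R/\Z$,
adding a periodic function of time to $V$ would give a continuous periodic
solution of $L+k$ for a constant $k$. By theorem~\ref{existence} we would have
$k=c(L)$, which is impossible.

\medskip
For item~2 take $L=\frac12e^{-t}|v|^2$ with $\dim M\ge1$. In the time
$\tau=e^t$ the action is the usual energy, so
\[
\Phi((x,s),(y,t))=\frac{d(x,y)^2}{2(e^t-e^s)} .
\]
A ray $\ga$ is a geodesic with constant speed in $\tau$ and has a limit
$x_\ga$ as $t\to-\infty$. We find
$b_\ga(y,t)=\frac12e^{-t}d(x_\ga,y)^2-A(\ga)$. Thus
$h(\ga,\eta)=A(\eta)-A(\ga)$ if $x_\ga=x_\eta$, and $h(\ga,\eta)=+\infty$
otherwise. We can take for $\bA$ the constant rays, and every $f:M\to\R$ is
dominated. For the indicator function of a point, $\inf_\ga[f(\ga)+b_\ga]$ is
not always attained and is identically $0$, as it is for $f=0$.

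\medskip
For item~3 let $M=\R/\Z$ and $y=x-t$, and take
\[
H(x,\xi,t)=\max\big\{-\xi,\ (1+\tfrac12\sin2\pi y)\,\xi\big\}-\sin^2\pi y .
\]
Then $L=\sin^2\pi y$ when $-2\le\dot y\le\frac12\sin2\pi y$, and $L=+\infty$
otherwise. The closed curve $y=0$ has zero action, so $c=0$. Curves of finite
action have bounded speed, so this closed curve is the whole Aubry set and
there is one static class. Corollary~\ref{periodic} would imply that the
periodic solution is unique up to a constant.

Represent $y$ in $(0,1]$ and put
\[
u_1(y)=\tfrac12\int_y^1\sin^2\pi r\,dr,\qquad
g(y)=-\tfrac1\pi\log\cos\pi y\quad(y<\tfrac12).
\]
There is a unique $y_*\in(0,\frac12)$ where $g=u_1$. Let $u_2=g$ on $(0,y_*]$
and $u_2=u_1$ on $[y_*,1]$. Both $u_1$ and $u_2$ are lower semicontinuous on
the circle. Along a curve of finite action, $u_1'(y)\dot y\le L$ and
$g'(y)\dot y\le L$. Since $\dot y\le\frac12\sin2\pi y$, such a curve cannot
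leave the Aubry set upwards. So the representative of $y$ can only jump from
$0^+$ to $1$, and there $u_1$ decreases and $u_2$ is continuous. Hence both
functions are dominated.

The curves which stay at $y=1$ and then move with $\dot y=-2$ are calibrated
by $u_1$ while $y>0$, and by $u_2$ while $y\ge y_*$. The solutions of
$\dot y=\frac12\sin2\pi y$ ending in $(0,y_*]$ are calibrated by $u_2$. So
$u_1$ and $u_2$ are two different periodic solutions which agree on the Aubry
set.
\qed

\end{document}
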